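# A convexity proof of the Lyapunov identity for reflection symmetric parabolic equations on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiedler, Grotta-Ragazzo and Rocha found an explicit Lyapunov function $\int L(u,u_x)\,dx$ for $u_t=u_{xx}+\bar f(u,\frac12u_x^2)$ on the circle, with $\bar f\in C^1$. We prove their theorem by applying the tangent line inequality for the convex function $L(u,\cdot)$ twice. The proof needs no transport equation for $L_{pp}$, no parabolic regularity and no approximation. It never differentiates $L$ with respect to $u$. An example shows that this derivative, on which the earlier arguments rely, need not exist when $\bar f$ is only $C^1$.

## 1. The theorem

Consider
$$
u_t=u_{xx}+f(u,u_x),\qquad x\in S^1=\mathbb R/\mathbb Z,\qquad f(z,p)=\bar f(z,\tfrac12p^2). \tag{1}
$$
We write $z$ and $p$ for the real variables standing for $u$ and $u_x$. A function $u(t,x)$ is of class $C^{1,2}$ if $u,u_t,u_x,u_{xx}$ are continuous on $I\times S^1$, where $I$ is a time interval. A *classical solution* is a solution of this class.

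**Hypothesis.** The functions $\bar f$ and $\bar f_q$ are continuous on $\mathbb R^2$, and all solutions of
$$
\frac{dq}{dz}=-\bar f(z,q) \tag{2}
$$
exist globally.

Let $\Psi^{y,z}(q)$ be the value at $y$ of the solution of (2) that equals $q$ at $z$. Define
$$
\begin{aligned}
w(z,p)&=\exp\int_0^z\bar f_q\big(y,\Psi^{y,z}(\tfrac12p^2)\big)\,dy,
&\qquad F(z)&=\int_0^z f(y,0)\,w(y,0)\,dy,\\
L(z,p)&=\int_0^p\!\int_0^r w(z,s)\,ds\,dr-F(z),
&\qquad V(u)&=\int_{S^1}L(u,u_x)\,dx .
\end{aligned}
$$
These are the definitions (1.21)–(1.23) of [1], where $w$ is written $\exp F_q$. They show at once that $L_{pp}=w>0$ and that $V$ is continuous on $C^1(S^1)$.

**Theorem** ([1, Theorem 1.1], stated there for $\bar f\in C^1$). *Every classical solution of (1) satisfies*
$$
\frac{d}{dt}V(u(t,\cdot))=-\int_{S^1}L_{pp}(u,u_x)\,u_t^2\,dx,\qquad L_{pp}=w>0. \tag{3}
$$
*Thus $V$ is a Lyapunov function: its derivative is negative unless $u(t,\cdot)$ is an equilibrium.*

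## 2. Previous proofs and what is new

Zelenyak [2] and Matano [3] constructed Lyapunov functions for gradient dependent nonlinearities under separated boundary conditions. Their method was extended to fully nonlinear and degenerate equations in [4, 5], and adapted to (1) in [1]. It starts from the first variation formula
$$
\dot V=\int (L_zu_t+L_pu_{xt})\,dx=\int (L_z-u_xL_{pz}-u_{xx}L_{pp})\,u_t\,dx, \tag{4}
$$
which reduces (3) to the equation
$$
L_z-pL_{pz}+fL_{pp}=0. \tag{5}
$$

I know of two routes to (5).

* **Matano's route.** The proof in [1] differentiates (5) in $p$ and substitutes $L_{pp}=e^g$. It then solves a transport equation for $g$ by characteristics, integrates twice, and fixes the constant of integration.
* **The first integral route.** The authors of [1] point out that one can instead use a first integral of the equilibrium equation, for which they refer to Grotta-Ragazzo [6]. They also note that a direct verification is possible. The shortest version is to differentiate the formula $L=pL_p-H$ of [1, Corollary 1.2] in $z$, where $H$ is the first integral in Step 1 below. This link between first integrals and Lagrangians is classical; see [7].

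For smooth $\bar f$ and smooth $u$, the second route is about as short as the proof given here. For the theorem as stated, however, both routes need two further arguments to justify the use of (4).

1. The derivative $u_{xt}$ must be supplied by parabolic regularity, or avoided by smoothing $u$.
2. The derivatives $L_z$ and $L_{pz}$ need not exist for $\bar f\in C^1$, as Section 4 shows. One must therefore approximate $L$ and pass to the limit.

These points are not addressed in [1]. In [4], they are handled by a parabolic bootstrap and by assuming more differentiability of the nonlinearity.

**What is new** is the replacement of (4) and (5) by the inequality (8) below, which compares $V$ at two arbitrary functions. It takes two lines to derive, and it makes both further arguments unnecessary. It also shows that $\bar f$ need not be differentiable in $z$.

The identities in Step 1 appear in [1, Section 4] and are proved again here. Step 2 is in the spirit of the Weierstrass–Hilbert sufficiency argument in the calculus of variations. The squeeze in Step 3 is familiar from the chain rule for convex functionals [8, Lemme 3.3], although our $V$ need not be convex.

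## 3. Proof of the theorem

Besides calculus, we use only the textbook theorem on differentiable dependence on initial data [9, Chapter V, Theorem 3.1]. For (2) it says that if $\bar f$ and $\bar f_q$ are continuous, then $\Psi^{y,z}(q)$ is $C^1$ in $(y,z,q)$, and $\eta(y)=\partial_q\Psi^{y,z}(q)$ solves
$$
\eta'=-\bar f_q\big(y,\Psi^{y,z}(q)\big)\,\eta,\qquad \eta(z)=1.
$$

**Step 1. The tangent lines of $L$.** Put $E(z,q)=\Psi^{0,z}(q)$. Solving the linear equation for $\eta$ gives $E_q(z,\frac12p^2)=w(z,p)$. Since $E$ is constant along solutions of (2), we have $E_z=\bar fE_q$. Hence $H(z,p)=E(z,\frac12p^2)$ satisfies
$$
H_z=fw,\qquad H_p=pw,\qquad H(0,0)=0. \tag{6}
$$

Let $\varphi=L_p$, so that $\varphi_p=w$. By (6), the functions $p\varphi-L$ and $H$ have the same $p$-derivative $pw$ and the same value $F(z)$ at $p=0$. They are therefore equal. The convex function $L(z,\cdot)$ lies above its tangent line at $p$, so
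$$
L(z,r)\ \ge\ r\,\varphi(z,p)-H(z,p),\qquad\text{with equality for } r=p. \tag{7}
$$

**Step 2. Comparing two functions.** Let $a,b\in C^2(S^1)$, and write
$$
G_a(x,z)=w\big(z,a'(x)\big)\,\big[a''(x)+f\big(z,a'(x)\big)\big].
$$
Use (7) with $p=a'(x)$, as an inequality for $L(b,b')$ and as an equality for $L(a,a')$:
$$
\begin{aligned}
L(b,b')-L(a,a')&\ \ge\ b'\varphi(b,a')-a'\varphi(a,a')-\big[H(b,a')-H(a,a')\big]\\
&\ =\ \frac{d}{dx}\int_{a(x)}^{b(x)}\varphi\big(z,a'(x)\big)\,dz-\int_{a(x)}^{b(x)}G_a(x,z)\,dz .
\end{aligned}
$$
The second line follows from $H_z=fw$ and Leibniz's rule, which needs only the continuity of $\varphi$ and $\varphi_p=w$.

Integrate over $S^1$. The $x$-derivative drops out, and we obtain the left inequality below. Exchanging $a$ and $b$ gives the right one:
$$
\boxed{\ -\int_{S^1}\!\int_{a(x)}^{b(x)}G_a\,dz\,dx\ \le\ V(b)-V(a)\ \le\ -\int_{S^1}\!\int_{a(x)}^{b(x)}G_b\,dz\,dx .\ } \tag{8}
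$$

**Step 3. The squeeze.** Let $u\in C^{1,2}$, and take $a=u(t,\cdot)$ and $b=u(t+h,\cdot)$. As $h\to0$, we have $b\to a$ in $C^2(S^1)$ and $(b-a)/h\to u_t$ uniformly. So for both $c=a$ and $c=b$,
$$
\frac1h\int_a^bG_c\,dz=\frac{b-a}{h}\int_0^1G_c\big(x,a+\theta(b-a)\big)\,d\theta\ \longrightarrow\ u_t\,G_a(x,a)
$$
uniformly in $x$. After division by $h$, of either sign, the two bounds in (8) thus have the same limit. Hence $V(u(t,\cdot))$ is differentiable, and
$$
\frac{d}{dt}V(u(t,\cdot))=-\int_{S^1}w(u,u_x)\,\big[u_{xx}+f(u,u_x)\big]\,u_t\,dx. \tag{9}
$$
For a solution of (1), the bracket equals $u_t$. This proves (3). ∎

## 4. The Lagrangian need not be differentiable

This section is not part of the proof. It justifies the claim in Section 2 that (4) and (5) are unavailable under the hypotheses of [1].

**Proposition.** *There is $\bar f\in C^1(\mathbb R^2)$ with bounded gradient such that neither $L_z(1,p)$ nor $L_{pz}(1,p)$ exists for any $0<p\le1$.*

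*Proof.* Let $\bar f(z,q)=1-k(q+z-1)$, where
$$
k(Y)=\begin{cases}0,&Y\le0,\\ 2Y^{3/2},&0\le Y\le1,\\ 3Y-1,&Y\ge1.\end{cases}
$$
Then $k\in C^1$ and $0\le k'\le3$, so all solutions of (2) are global.

In the variable $Y=q+z-1$, equation (2) reads $Y'=k(Y)$. If $Y(z)=m\in(0,1]$, then
$$
Y(y)=\frac{m}{\big(1+(z-y)\sqrt m\,\big)^{2}}\qquad\text{for } y\le z.
$$
Along this solution $\bar f_q=-3\sqrt Y$. Integrating, we find for $1\le z\le\frac32$ and $0<s\le1$ that
$$
w(z,s)=\Big(1+z\sqrt{z-1+s^2/2}\,\Big)^{-3}.
$$
This expression decreases in $z$. With $\sigma=s/\sqrt2$, as $\varepsilon\downarrow0$,
$$
0\le\frac{w(1,s)-w(1+\varepsilon,s)}{\varepsilon}\ \longrightarrow\ \frac{3}{(1+\sigma)^4}\Big(\sigma+\frac1{2\sigma}\Big)\ \ge\ \frac{3}{32\,s}.
$$
The last function is not integrable at $s=0$. By Fatou's lemma, both
$$
L(z,p)+F(z)=\int_0^p(p-s)\,w(z,s)\,ds\qquad\text{and}\qquad L_p(z,p)=\int_0^pw(z,s)\,ds
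$$
have right $z$-derivative $-\infty$ at $z=1$. Since $F\in C^1$, the claim follows. ∎

## 5. Two by-products

**Quasilinear equations.** Identity (9) holds for every $u\in C^{1,2}$, whether or not it solves (1). In particular, if $u_t=\alpha\,(u_{xx}+f)$ with a continuous coefficient $\alpha>0$, then
$$
\dot V=-\int_{S^1} \alpha^{-1}w\,u_t^2\,dx.
$$
This contains the quasilinear extension on the circle stated in [1, Section 6].

**The backward Euler scheme.** Since (8) concerns finite differences, it also applies in discrete time. Suppose that $\bar f\in C^1$ and $f_z\le K$, where $K\ge0$. Let $a,b\in C^2(S^1)$ satisfy
$$
b-a=\tau\,\big(b''+f(b,b')\big),\qquad \tau>0,\quad \tau K\le1.
$$
Then $V(b)<V(a)$ unless $b=a$.

To see this, put $d=b-a$ and substitute $z=b-\theta d$ in the upper bound of (8). For $0\le\theta\le1$,
$$
d\,\big[b''+f(b-\theta d,b')\big]=\frac{d^2}{\tau}-d\,\big[f(b,b')-f(b-\theta d,b')\big]\ \ge\ \Big(\frac1\tau-K\theta\Big)d^2 .
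$$
Therefore
$$
V(b)-V(a)\le-\int_{S^1}d^2\int_0^1\Big(\frac1\tau-K\theta\Big)\,w(b-\theta d,b')\,d\theta\,dx,
$$
and the right side is negative unless $d\equiv0$.
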